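# A short construction of the type A modular categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Blanchet's theorem that Hecke algebras at roots of unity yield the $SU(N)$ level $K$ modular category, a reduced modular category, and spin or cohomological refinements of their invariants. One induction, carried out directly at the root of unity, gives the simple objects, their dimensions and their branching rule. The proof uses no Young symmetrizers, Schur functions, generic representation theory, tilting modules or refined Kirby calculus. Like the original, it works over an integral domain.

## 1. The theorem

Fix $N\ge2$ and $K\ge1$. Put $n=N+K$, $d=\gcd(N,K)$, $N'=N/d$ and $K'=K/d$. Let $k$ be an integral domain in which $n$ is invertible. Let $a,s\in k^\times$, where $q=s^2$ has order $n$ and $s^n=-1$. Put
$$z=s-s^{-1},\qquad v=s^{-N},\qquad [j]=(s^j-s^{-j})/z .$$
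Differences of distinct powers of $q$ are units, because $\prod_{0<j<n}(1-q^j)=n$.

The HOMFLYPT category is the $k$-linear category of framed oriented tangles, with generating object $V$ and braiding $R$, modulo the relations
$$\sigma-\sigma^{-1}=z,\qquad \operatorname{ptr}\sigma^{\pm1}=v^{\mp1},\qquad z\dim V=v^{-1}-v .$$
Here $\sigma=a^{-1}R_{V,V}$, and $\operatorname{ptr}$ closes the rightmost strand.

A morphism $f$ is *negligible* if $\operatorname{tr}(ff')=0$ for all $f'$. Let $\mathcal C$ be the quotient by negligible morphisms, with direct sums and images of idempotents adjoined. Negligible morphisms of $\mathcal C$ are zero, so its Hom modules are torsion-free. It is graded by $\deg V=1$, $\deg V^*=-1$.

Put $p=a^Ns$ and $r=-a^Ks^{-1}$. We consider two choices of $a$.

- **(SU)** $a$ has order $2Nn$, $s=a^{-N}$, and $N$ is invertible in $k$. Put $m=N$.
- **(Red)** For some factorization $d=\alpha\beta$, we have $p^{2\alpha}=p^{N\alpha}=r^{2\beta}=r^{K\beta}=1$. Put $m=d$.

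Section 7 shows that (Red) can always be met after extending $k$, and matches these conventions with Blanchet's. Let
$$\Lambda=\{\lambda\in\mathbb Z^N:\lambda_1\ge\dots\ge\lambda_N\ge\lambda_1-K\},\qquad |\lambda|=\textstyle\sum_i\lambda_i,$$
$$l_i=\lambda_i-i+1,\qquad x_i=q^{l_i},\qquad \Delta_\lambda=\prod_{i\ne j}(1-x_i/x_j).$$

**Theorem** (Blanchet [Bl]). *Assume (SU) or (Red).*

1. *There is an invertible object $T$ of degree $m$ such that adjoining an isomorphism $T\cong\mathbf 1$ to $\mathcal C$ gives a modular category $\mathcal M$ over $k$. Its simple objects are indexed by $I=\{\lambda\in\Lambda:0\le|\lambda|<m\}$, and*
$$|I|=m\,\frac{(N+K-1)!}{N!\,K!}.$$
*In case (SU) they are also indexed by the Young diagrams with at most $N-1$ rows and $K$ columns.*
2. *The global dimension is $\dim\mathcal M=mn^{N-1}/\Delta_0$. The TQFT module in genus $g$ has rank $\sum_{\lambda\in I}(mn^{N-1}/\Delta_\lambda)^{g-1}$.*
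3. *If $d=1$, the 3-manifold invariant in case (Red) is the $PSU(N)$ invariant.*
4. *The 3-manifold invariant splits as $\tau(M)=\sum_\phi\tau(M,\phi)$, where each term is an invariant of the pair $(M,\phi)$. If $d$ is even and $N',K'$ are odd, $\phi$ runs over spin structures modulo $d$. Otherwise it runs over $H^1(M;\mathbb Z/d)$.*

This contains all three main results listed in [Bl]. The two categories $\mathcal M$ are Blanchet's $\mathrm H^{SU(N,K)}$ and $\widetilde{\mathrm H}^{N,K}$, completed under sums and summands.

### Earlier proofs and what is new

The main difficulty is to decompose objects into simple ones at a root of unity. I know of three earlier routes.

- The quantum group route [TW, An, BK] uses tilting modules and the linkage principle.
- Wenzl [We] constructs explicit seminormal representations and computes the weights of the Markov trace with Schur functions.
- The skein route [Yo, Bl, Li, AM] constructs Young idempotents and proves their normalization, absorption, branching, dimension and framing formulas. It then proves orientation reversal and handle sliding.

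The criterion of Bruguières and Müger [Br, Mü] shortens the final nondegeneracy step, but takes semisimplicity as input.

The new step here is the proof of Proposition 2. We use Jucys–Murphy operators $J$, in the spirit of Okounkov and Vershik [OV]. Isaev and Ogievetsky [IO] gave a recursion for their partial traces, reproved in Lemma 1. They used it at generic $q$ to compute dimensions from a known branching rule. We argue in the opposite direction. We show that $\operatorname{End}(X\otimes V)=k[J]$ for each simple $X$ already constructed. Since the trace is nondegenerate, the recursion then determines this algebra, and hence the branching rule.

The same rule gives the invertible objects and duals. The refinements follow from linear independence of characters.

Several supporting ideas are borrowed. Bubble series are related to minimal polynomials in [BSW]. The picture of labels as particles on a circle appears in [Do, KS]. The character argument in Section 5 is standard, and the computation of $\dim\mathcal M$ is a form of Erlijman's, reproduced in [Bl]. Invertible objects are used to treat refinements in [BBC].

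### Results used

Besides the graphical calculus of ribbon categories, we use two general facts, both also used in [Bl].

**(F1)** In the HOMFLYPT category, $\operatorname{End}(\mathbf 1)=k$, and $H_\ell=\operatorname{End}(V^{\otimes\ell})$ is spanned by braids [Tu1]. Hence $H_1=k$ and $H_{\ell+1}=H_\ell+H_\ell\sigma H_\ell$, with $\sigma$ on the last two strands [Jo].

**(F2)** [Tu2, Chapters II and IV] Call an object *simple* if its endomorphism ring is $k$. A ribbon category is *modular* if it has a finite family of simple objects $X_\lambda$ such that:

- the family contains $\mathbf 1$ and is closed under duals up to isomorphism;
- every object is a summand of a direct sum of the $X_\lambda$;
- the matrix $S$ of coloured Hopf links is invertible over $k$.

Put $\Omega=\sum(\dim X_\lambda)X_\lambda$, $\dim\mathcal M=\sum(\dim X_\lambda)^2$ and $\omega=\Omega/\sqrt{\dim\mathcal M}$, adjoining the square root if necessary. Suppose $M$ is obtained by surgery on $L$, and $\gamma$ is a coloured framed link disjoint from $L$. Then
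$$\tau(M,\gamma)=\langle U_1(\omega)\rangle^{-\operatorname{sign}L}\,\langle L(\omega,\dots,\omega)\cup\gamma\rangle$$
is an invariant of $(M,\gamma)$, where $U_j$ is the $j$-framed unknot. There is an associated TQFT, whose module in genus $g$ has rank $\sum_\lambda\bigl(\dim\mathcal M/(\dim X_\lambda)^2\bigr)^{g-1}$.

## 2. The bubble series

For a homogeneous object $X$ define
$$J_X=a^{-2\deg X}R_{V,X}R_{X,V}\in\operatorname{End}(X\otimes V),$$
$$B_X(t)=v+z\operatorname{ptr}\,(1-tJ_X)^{-1}\in\operatorname{End}(X)[[t]].$$
Both are natural in $X$. On $X\otimes V\otimes V$, the operators $J=J_X\otimes1$ and $J'=J_{X\otimes V}$ commute, and $J'=\sigma J\sigma$. The skein relation gives
$$J'\sigma-\sigma J=zJ'=\sigma J'-J\sigma. \tag{1}$$

**Lemma 1.** *We have*
$$B_{X\otimes V}=(B_X\otimes1)\,\frac{(1-tJ_X)^2}{(1-qtJ_X)(1-q^{-1}tJ_X)}.$$

*Proof.* Put $x=(1-tJ)^{-1}$, $y=(1-tJ')^{-1}$ and $B'=B_{X\otimes V}$. By (1),
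$$y\sigma=\sigma x+zx(y-1).$$
The operator $x$ does not involve the last strand. Closing that strand gives $\operatorname{ptr}(y\sigma)=xB'$. Multiplying the same identity on the right by $\sigma^{-1}$ gives
$$y=\sigma x\sigma^{-1}+zx(y\sigma-zy-\sigma^{-1}).$$
By a second Reidemeister move, $v+z\operatorname{ptr}(\sigma x\sigma^{-1})=B_X\otimes1$. Closing the last strand therefore gives $B'=B_X\otimes1+z^2x(x-1)B'$. Finally,
$$1-z^2x(x-1)=\frac{(1-qtJ)(1-q^{-1}tJ)}{(1-tJ)^2}.\qquad\square$$

## 3. The simple objects

The condition $\lambda\in\Lambda$ says that $l_1>\dots>l_N>l_1-n$. So $P_\lambda=\{x_1,\dots,x_N\}$ is a set of $N$ distinct $n$-th roots of unity. Let $e_i$ be the standard basis of $\mathbb Z^N$. Passing to $\lambda+e_i$ moves $x_i$ to $qx_i$. Call $i$ *allowed* if $\lambda+e_i\in\Lambda$. This happens exactly when $qx_i\notin P_\lambda$.

Given any set $P$ of $N$ distinct $n$-th roots of unity, the labels with $P_\lambda=P$ correspond to the runs of $N$ consecutive elements of $\{l\in\mathbb Z:q^l\in P\}$. Shifting the run by one place adds $n$ to $|\lambda|$. Therefore:

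> **(∗)** For each $P$ and each interval of $n$ consecutive integers, exactly one $\lambda\in\Lambda$ has $P_\lambda=P$ and $|\lambda|$ in that interval.

Define
$$\delta_\lambda=\prod_{i<j}\frac{[l_i-l_j]}{[j-i]}\in k^\times,\qquad b_\lambda(t)=\prod_i\frac{s-s^{-1}tx_i}{1-tx_i}.$$
Partial fractions give
$$b_\lambda=v+z\sum_i\frac1{1-tx_i}\prod_{j\ne i}\frac{sx_i-s^{-1}x_j}{x_i-x_j}
=v+z\sum_{i\text{ allowed}}\frac{\delta_{\lambda+e_i}/\delta_\lambda}{1-tx_i}. \tag{2}$$
Directly from the definition,
$$b_0=\frac{v^{-1}-vt}{1-t}=B_{\mathbf 1},\qquad
b_{\lambda+e_i}=b_\lambda\,\frac{(1-tx_i)^2}{(1-qtx_i)(1-q^{-1}tx_i)}. \tag{3}$$

The order of $b_\lambda$ at $t=1/x$ is $1_{P_\lambda}(qx)-1_{P_\lambda}(x)$. Since $|P_\lambda|=N$, the function $b_\lambda$ determines $P_\lambda$. By (∗), the pair $(|\lambda|,b_\lambda)$ determines $\lambda$.

Say that $X$ has *type* $\lambda$ if it is simple, has degree $|\lambda|$ and dimension $\delta_\lambda$, and satisfies $B_X=b_\lambda$. Since $B$ is natural and Hom modules are torsion-free, **all morphisms between objects of different types vanish**.

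Let $\Lambda^+=\{\lambda\in\Lambda:\lambda_N\ge0\}$. Every nonzero $\mu\in\Lambda^+$ equals $\lambda+e_i$ for some $\lambda\in\Lambda^+$: take the last $i$ with $\mu_i=\mu_1$.

**Proposition 2.** *For each $\lambda\in\Lambda^+$ there is a summand $X_\lambda$ of $V^{\otimes|\lambda|}$ of type $\lambda$, such that*
$$X_\lambda\otimes V\cong\bigoplus_{i\text{ allowed}}X_{\lambda+e_i},\quad\text{with }J=J_{X_\lambda}\text{ acting by }x_i\text{ on }X_{\lambda+e_i}. \tag{4}$$
*Moreover $\operatorname{End}(X_\lambda\otimes V)=k[J]$.*

*Proof.* Put $X_0=\mathbf 1$. Suppose the objects have been constructed in degrees at most $\ell$, and (4) holds in degrees below $\ell$. Let $|\lambda|=\ell$ and $A=\operatorname{End}(X_\lambda\otimes V)$.

**Step 1: $A=k[J]$.** For $\ell=0$ this is (F1). For $\ell>0$, (F1) shows that $A$ is spanned by $1$ and the elements
$$h=(\pi\otimes1)\,\sigma\,(\iota\otimes1),\qquad X_\lambda\xrightarrow{\ \iota\ }V^{\otimes(\ell-1)}\otimes V\xrightarrow{\ \pi\ }X_\lambda .$$
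By induction, $V^{\otimes(\ell-1)}$ is a direct sum of objects $X_\kappa$. The projections onto them commute with $\sigma$, so we may replace $V^{\otimes(\ell-1)}$ by a single $X_\kappa$.

By (4) for $\kappa$, we may then assume that $\lambda=\kappa+e_j$, and that $\iota,\pi$ are the inclusion and projection of the summand $X_\lambda$ of $X_\kappa\otimes V$. Put $c=x_j(\kappa)$. Composing (1) with $\pi\otimes1$ and $\iota\otimes1$ gives
$$(J-c)h=zJ=h(J-c). \tag{5}$$
So $J-c$ is invertible and $h=zJ(J-c)^{-1}$. Let $u$ be the product of the finitely many units $J-c$ that occur. Then $A=Au\subseteq k[J]$.

**Step 2: the spectrum of $J$.** By (2), every polynomial $F$ satisfies
$$\operatorname{tr}F(J)=\sum_{i\text{ allowed}}\delta_{\lambda+e_i}F(x_i).$$
By Step 1, the product $\prod_{i\text{ allowed}}(J-x_i)$ is negligible, hence zero. The differences of the $x_i$ are units, so Lagrange interpolation splits $X_\lambda\otimes V$ into summands $Y_{\lambda,i}$ on which $J=x_i$.

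Each $Y_{\lambda,i}$ has dimension $\delta_{\lambda+e_i}\neq0$. It is simple by Step 1. Its bubble series is $b_{\lambda+e_i}$, by Lemma 1 and (3). Thus it has type $\lambda+e_i$.

**Step 3: summands of the same type are isomorphic.** Suppose $\lambda+e_i=\lambda'+e_j$, with $\lambda,\lambda'\in\Lambda^+$ and $i\ne j$. The coordinatewise minimum $\kappa$ of $\lambda$ and $\lambda'$ lies in $\Lambda^+$, and $\lambda=\kappa+e_j$, $\lambda'=\kappa+e_i$.

In the decomposition of $X_\kappa\otimes V\otimes V$, exactly two summands have type $\lambda+e_i$, namely $Y=Y_{\lambda,i}$ and $Y'=Y_{\lambda',j}$. So $\sigma$ preserves $Y\oplus Y'$. Let $f':Y\to Y'$ and $f:Y'\to Y$ be its off-diagonal entries. By (5), its diagonal entry on $Y$ is $w=zx/(x-c)$, where $x=x_i(\kappa)$ and $c=x_j(\kappa)$. From $\sigma^2=z\sigma+1$ we get
$$ff'=1+zw-w^2=\frac{(x-qc)(x-q^{-1}c)}{(x-c)^2}.$$
This is a unit, because both $i$ and $j$ are allowed for $\kappa$. Taking traces shows that $f'f$ is the same scalar. So $Y\cong Y'$.

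For $\mu\in\Lambda^+$ of degree $\ell+1$, let $X_\mu$ be any $Y_{\lambda,i}$ with $\lambda+e_i=\mu$. This completes the induction. $\square$

## 4. Invertible objects and duals

Let $D=X_{(1,\dots,1)}$ and $E=X_{(K,0,\dots,0)}$. Both have dimension $1$; for $E$, use $[n-j]=[j]$. Their sets $P_\lambda$ are $qP_0$ and $q^{-1}P_0$. Each has only one allowed move, so
$$J_D=q,\qquad J_E=q^{-1}.$$
We use the same letters for two bijections of $\Lambda$:
$$D\lambda=\lambda+(1,\dots,1),\qquad E\lambda=(\lambda_N+K,\lambda_1,\dots,\lambda_{N-1}).$$
They multiply $P_\lambda$ by $q$ and $q^{-1}$, and raise the degree by $N$ and $K$.

**Proposition 3.** *The objects $D$ and $E$ are invertible. There are objects $X_\lambda$ of type $\lambda$ for all $\lambda\in\Lambda$, satisfying (4), with $Z\otimes X_\lambda\cong X_{Z\lambda}$ for $Z=D,E$. This family is closed under duals up to isomorphism, and every object of $\mathcal C$ is a summand of a finite sum of its members.*

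*Proof.* Let $Z$ be $D$ or $E$, and let $c=J_Z$. Then $J_{Z\otimes X}=c(1\otimes J_X)$. Suppose $Z\otimes X_\lambda\cong X_{Z\lambda}$. Then $Z\otimes X_{\lambda+e_i}$ is the summand of $X_{Z\lambda}\otimes V$ on which $J=cx_i$, and by (4) this is $X_{Z(\lambda+e_i)}$. By induction, $Z\otimes X_\lambda\cong X_{Z\lambda}$ throughout $\Lambda^+$.

In particular $Z\otimes Z$ is simple. Braiding and bending strands identify the modules $\operatorname{End}(Z\otimes Z^*)$ and $\operatorname{End}(Z\otimes Z)$, so the former has rank one. Since $\dim Z=1$, the unit is a summand of $Z\otimes Z^*$. Hence $Z\otimes Z^*\cong\mathbf 1$.

For general $\lambda$ put $X_\lambda=D^{-j}\otimes X_{D^j\lambda}$, with $j$ large. Tensoring by powers of $D$ extends the properties already proved to all of $\Lambda$.

As $D$ is a summand of $V^{\otimes N}$, the unit is a summand of $W\otimes V$, where $W=D^{-1}\otimes V^{\otimes(N-1)}$. Bending the inclusion and projection gives maps $V^*\to W\to V^*$. Their composite is a scalar of trace $1$, hence a unit. So $V^*$ is a summand of $W$. Every word in $V,V^*$ is therefore a summand of some $D^{-j}\otimes V^{\otimes\ell}$, which is a sum of objects $X_\lambda$.

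It follows that every $Y$ is isomorphic to $\bigoplus_\lambda\operatorname{Hom}(X_\lambda,Y)\otimes X_\lambda$, with finitely generated projective multiplicity modules. By adjunction and (4), $X_\mu\otimes V^*$ is a sum of distinct objects $X_\kappa$. As $k$ has no nontrivial idempotents, any simple summand of this sum is one of the $X_\kappa$. Now $X_{\lambda+e_i}^*$ is a simple summand of $X_\lambda^*\otimes V^*$. Closure under duals follows by induction and by tensoring with powers of $D$. $\square$

The double braidings of $D$ and $E$ with an object of degree $g$ are the scalars $p^{2g}$ and $r^{2g}$. The twist satisfies $\theta_{X\otimes V}=a^{2\deg X+1}v^{-1}J_X(\theta_X\otimes1)$. Building the column and the row one box at a time gives
$$\theta_D=a^{N^2}s^{N^2-N(N-1)}=p^N,\qquad \theta_E=a^{K^2}s^{NK+K(K-1)}=r^K.$$
Hence $\theta_{D^i}=p^{Ni^2}$ and $\theta_{E^j}=r^{Kj^2}$.

The object $G=D^{K'}\otimes E^{-N'}$ has degree $0$ and dimension $1$. Its double braiding with an object of degree $g$ is $\xi^g$, where
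$$\xi=p^{2K'}r^{-2N'}=q^{n/d}$$
has order $d$. In particular its double braiding with $E$ is trivial, so
$$\theta_G=p^{NK'^2}r^{-KN'^2}=(-1)^{(d+1)N'K'}. \tag{6}$$

Call an object *transparent* if its double braiding with $V$, and hence with every object, is the identity.

**Lemma 4.** *The transparent objects $X_\lambda$ are the powers of one invertible object $T$. It has degree $m$, dimension $1$ and twist $1$.*

*Proof.* If $X_\lambda$ is transparent, then $J$ is a scalar. So only one move is allowed, and $P_\lambda$ is a rotation of $P_0$. The bijection $DE$ fixes $P_\lambda$ and adds $n$ to the degree. By (∗), $X_\lambda\cong D^i\otimes E^j$ for some integers $i,j$.

If moreover $|\lambda|=0$, then $J=1$, so $P_\lambda=P_0$ and $\lambda=0$. Thus the degree embeds the group of transparent $X_\lambda$ in $\mathbb Z$. The object $D^i\otimes E^j$ belongs to this group exactly when $p^{2i}r^{2j}=1$.

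In case (SU), $p=1$ and $r^2$ has order $N$. Since $E^N\cong D^K$, we take $T=D$.

In case (Red), the homomorphism $(i,j)\mapsto p^{2i}r^{2j}$ factors through $\mathbb Z/\alpha\times\mathbb Z/\beta$. Its image contains $\xi$, which has order $\alpha\beta$. So its image is $\langle\xi\rangle$ and its kernel is $\alpha\mathbb Z\times\beta\mathbb Z$. The transparent group is therefore generated by $D^\alpha$ and $E^\beta$. These have twist $1$, and twists are multiplicative on transparent objects. Finally, every $D^i\otimes E^j$ becomes transparent after tensoring with a power of $G$. So the transparent degrees are $N\mathbb Z+K\mathbb Z=d\mathbb Z$. $\square$

## 5. Proof of parts 1–3

**The category $\mathcal M$.** We adjoin $T\cong\mathbf 1$ in the usual way [Bl, Br, Mü]. Keep the objects of $\mathcal C$. For homogeneous $X,Y$ put
$$\mathcal M(X,Y)=\mathcal C(T^i\otimes X,\;T^j\otimes Y),$$
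where $i,j\ge0$ make the degrees equal. If there are no such $i,j$, the module is zero. Different choices are identified by the bijections $f\mapsto1_T\otimes f$. Compose in $\mathcal C$, and form tensor products by braiding the copies of $T$ to the left.

The scalar $R_{T,T}$ equals $\theta_T/\dim T=1$. So strands coloured $T$ can be permuted, untwisted and passed through other strands freely. This shows that the tensor product is well defined, and that the braiding and twist remain natural. Thus $\mathcal M$ is a ribbon category with the same link invariants as $\mathcal C$.

By Proposition 3, the family $(X_\lambda)_{\lambda\in I}$ satisfies the first two axioms in (F2). Morphisms between distinct members vanish. In case (SU) we have $T=D$, so we may instead choose the representatives with $\lambda_N=0$. These are the stated Young diagrams.

**Counting.** We have $\delta_\lambda^2=\Delta_\lambda/\Delta_0$, and the bijections $D,E$ preserve $\Delta_\lambda$. So the number of labels in a given degree, and the sum of $\Delta_\lambda$ over them, depend only on the degree modulo $d$.

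By (∗), a sum over $n$ consecutive degrees is a sum over all $\binom nN$ sets $P$. Since $\Delta_\lambda=\det(x_i^{\,j-1})\det(x_i^{\,1-j})$, the Cauchy–Binet formula evaluates the sum of $\Delta_\lambda$ over these sets as
$$\det\Bigl(\sum_{x^n=1}x^{i-j}\Bigr)_{1\le i,j\le N}=n^N .$$
As $d$ divides both $m$ and $n$, we obtain
$$|I|=\frac mn\binom nN,\qquad \dim\mathcal M=\frac{mn^{N-1}}{\Delta_0}\in k^\times .$$

**Nondegeneracy.** Work in the fusion algebra over $k$. It has basis $(X_\lambda)_{\lambda\in I}$ and structure constants $N_{\lambda\mu}^\rho=\operatorname{rank}\mathcal M(X_\rho,X_\lambda\otimes X_\mu)$. Adjunction gives $Y\Omega=(\dim Y)\Omega$.

A meridian coloured $Y$ acts on $X_\lambda$ by a scalar $\chi_\lambda(Y)$. Each $\chi_\lambda$ is a character of the fusion algebra. We have $\chi_0=\dim$ and $S_{\lambda\mu}=\delta_\lambda\chi_\lambda(X_\mu)$.

Suppose $\chi_\lambda=\chi_0$. A link in a solid torus is the closure of an endomorphism, so by Proposition 3 it equals a linear combination of coloured cores. Hence any link in the complement of an unknot coloured $X_\lambda$ can be separated from that unknot without changing the value. Apply this to the closure of $C^j$, where $C=a^{2|\lambda|}J$ is the double braiding of $X_\lambda$ with $V$. We get
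$$\operatorname{tr}C^j=\delta_\lambda\dim V\qquad(j\ge0).$$
Since $\operatorname{End}(X_\lambda\otimes V)=k[C]$, the morphism $C-1$ is negligible, hence zero. By Lemma 4, $\lambda=0$.

For $\lambda\ne0$ in $I$, choose $Y$ with $\chi_\lambda(Y)\ne\dim Y$. Then $Y\Omega=(\dim Y)\Omega$ forces $\chi_\lambda(\Omega)=0$. Using the symmetry of $S$, we find
$$(S^2)_{\lambda\mu}=\sum_\nu\delta_\nu^2\,\chi_\nu(X_\lambda\otimes X_\mu)=\sum_\rho N_{\lambda\mu}^\rho\,\delta_\rho\,\chi_\rho(\Omega)=N_{\lambda\mu}^0\dim\mathcal M .$$
This is a unit times the permutation matrix of duality. So $\mathcal M$ is modular, proving part 1. Part 2 now follows from (F2).

**The coprime case.** Rescaling tangles according to their writhe changes $a$ to $ua$ and preserves $\sigma$, hence preserves our idempotents. For a link with linking matrix $Q$ and colours of degrees $g=(g_i)$, this change multiplies the invariant by $u^{g^{\mathsf T}Qg}$. In particular, invariants with colours of degree zero do not depend on $a$.

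If $d=1$, the colours in case (Red) are exactly the $X_\lambda$ of degree zero. In case (SU) these represent the Young diagrams of size divisible by $N$, which are the colours defining the $PSU(N)$ invariant. This proves part 3. $\square$

## 6. Proof of part 4

Put $\varepsilon=d/2$ if $d$ is even and $N',K'$ are odd, and $\varepsilon=0$ otherwise. By (6), $\theta_G=\xi^\varepsilon$.

Let $FM$ be the oriented frame bundle of $M$, and $f$ the class of the nontrivial loop in a fibre. A *structure* is a homomorphism $\phi:H_1(FM)\to\mathbb Z/d$ with $\phi(f)=\varepsilon$. For $\varepsilon=0$ this is a class in $H^1(M;\mathbb Z/d)$. For $\varepsilon=d/2$ it is a spin structure modulo $d$ (see [BBC]).

A framed oriented link $\gamma$ lifts to $FM$. Let $[\gamma]$ be the class of its lift, plus one copy of $f$ for each component. Every class in $H_1(FM)$ has this form. In $S^3$ we have $[\gamma]=\operatorname{fr}(\gamma)f$, where $\operatorname{fr}(\gamma)$ is the sum of the framings.

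Let $M$ be surgery on $L$, with linking matrix $Q$. The structures on the exterior of $L$ are therefore
$$\phi_c[\gamma]=\sum_ic_i\operatorname{lk}(\gamma,L_i)+\varepsilon\operatorname{fr}(\gamma),\qquad c_i\in\mathbb Z/d .$$
Surgery kills exactly the classes of the framed parallels $L_i'$ of the components $L_i$, which become $0$-framed unknots in $M$. So the structures on $M$ are the $\phi_c$ satisfying Blanchet's characteristic equation
$$\phi_c[L_i']=\sum_jQ_{ij}c_j+\varepsilon Q_{ii}=0\quad\text{for all }i. \tag{7}$$

Split $\omega=\sum_{j\in\mathbb Z/d}\omega_j$ by degree, and put
$$\tau_L(c)=\langle U_1(\omega)\rangle^{-\operatorname{sign}L}\,\langle L(\omega_{c_1},\omega_{c_2},\dots)\rangle .$$
All double braidings of $G$ with homogeneous objects are scalars, so a link $\gamma$ coloured $G$ can be unlinked, unknotted and removed. Thus inserting $\gamma$ multiplies $\tau_L(c)$ by $\xi^{\phi_c[\gamma]}$.

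On the other hand $G\omega_j=\omega_j$, so inserting $L_i'$ coloured $G$ changes nothing. Hence $\tau_L(c)=0$ unless (7) holds. Consequently, for every $\gamma$ coloured $G$,
$$\tau(M,\gamma)=\sum_{c\text{ satisfying (7)}}\tau_L(c)\,\xi^{\phi_c[\gamma]} .$$
By (F2), the left side is independent of the surgery presentation. The functions $\xi^{\phi_c}$ are distinct characters of $H_1(FM)$, so they are linearly independent. Therefore each coefficient $\tau(M,\phi_c):=\tau_L(c)$ depends only on $(M,\phi_c)$. Taking $\gamma=\emptyset$ gives the splitting formula. $\square$

## 7. Parameters and comparison with [Bl]

**Existence of parameters satisfying (Red).** Let $\alpha$ be the largest divisor of $d$ prime to $K'$, and let $\beta=d/\alpha$. Then $\alpha N'$ and $\beta K'$ are coprime. For signs $\eta_1,\eta_2$, the equations $p^\alpha=\eta_1$ and $r^\beta=\eta_2$ read
$$(a^d)^{\alpha N'}=\eta_1s^{-\alpha},\qquad (a^d)^{\beta K'}=\eta_2(-s)^\beta .$$
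By Bézout's identity, they can be solved for $a^d$ exactly when $\eta_1^{\beta K'}\eta_2^{\alpha N'}=(-1)^{N+1}$. Choose:

- $(\eta_1,\eta_2)=(1,1)$ if $N$ is odd;
- $(-1,1)$ if $N$ is even and $\beta K'$ is odd;
- $(1,-1)$ otherwise, in which case $K$ is even and $\alpha N'$ is odd.

In each case $\eta_1^N=\eta_2^K=1$, so (Red) holds after adjoining a $d$-th root.

The remaining remarks compare our statements with the 1998 arXiv text of [Bl]. They are not used in the proof.

**Objects and vertices.** The classical branching rule identifies the Young idempotent $y_{\lambda+e_i}$ with the summand of $y_\lambda\otimes V$ on which $J=x_i$. So Blanchet's object $\lambda$ is our $X_\lambda$. His univalent vertices are isomorphisms $D\cong\mathbf 1$ in case (SU), and $D^\alpha\cong\mathbf 1\cong E^\beta$ in case (Red). Adjoining these compatibly amounts to adjoining $T\cong\mathbf 1$.

**Signs.** For even $n$, Blanchet's reduced parameters satisfy (Red). For odd $n$ he takes $s$ of order $n$. The skein relations are unchanged by $(a,s,v)\mapsto(-a,-s,-v)$, and for odd $N$ this turns his choice into (Red).

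For even $N$ and odd $K$, the printed choice gives $E^\beta$ dimension $-1$. Outside characteristic two, that object cannot be identified with $\mathbf 1$. Condition (Red) corrects this sign, and agrees with the sign of $v$ used in his Theorem 3.2.

**Two side statements.** Two further statements of [Bl], outside its list of main results, need extra hypotheses and are not claimed here.

First, the degree-zero subcategory of his Theorem 2.4 is not modular when $d>1$, because $G\not\cong\mathbf 1$ is transparent in it.

Second, the product formula of his Theorem 3.2 fails for $(N,K)=(4,2)$ and $M=\mathbb{RP}^3$. There $\langle U_2(\Omega)\rangle=12a^{-30}\ne0$ in case (SU), while the $U(1)$ factor is a multiple of $1+\zeta^2=0$, with $\zeta$ of order four. The rescaling in Section 5 gives a relation that always holds. If $a$ satisfies (SU) and $\tilde a$ satisfies (Red) for the same $s$, then
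$$\langle L(\Omega,\dots,\Omega)\rangle_{a}=\sum_{0\le g_i<N}(a/\tilde a)^{g^{\mathsf T}Qg}\,\langle L(\tilde\Omega_{g_1},\tilde\Omega_{g_2},\dots)\rangle_{\tilde a},$$
where $\tilde\Omega_j$ is the part of the reduced $\Omega$ of degree $j$ modulo $d$. Compare the refined splitting formula in [BBC].

## References

[AM] A. Aiston, H. Morton, *Idempotents of Hecke algebras of type A*, J. Knot Theory Ramifications 7 (1998).

[An] H. H. Andersen, *Tensor products of quantized tilting modules*, Comm. Math. Phys. 149 (1992).

[BK] B. Bakalov, A. Kirillov, *Lectures on Tensor Categories and Modular Functors*, AMS, 2001.

[BBC] A. Beliakova, C. Blanchet, E. Contreras, *Spin modular categories*, Quantum Topol. 8 (2017); arXiv:1411.4232.

[Bl] C. Blanchet, *Hecke algebras, modular categories and 3-manifolds quantum invariants*, Topology 39 (2000); arXiv:math/9803114.

[Br] A. Bruguières, *Catégories prémodulaires, modularisations et invariants des variétés de dimension 3*, Math. Ann. 316 (2000).

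[BSW] J. Brundan, A. Savage, B. Webster, *Heisenberg and Kac–Moody categorification*, arXiv:1907.11988.

[Do] M. Douglas, *Chern–Simons–Witten theory as a topological Fermi liquid*, arXiv:hep-th/9403119.

[IO] A. Isaev, O. Ogievetsky, *Representations of A-type Hecke algebras*, arXiv:0912.3701.

[Jo] V. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987).

[KS] C. Korff, C. Stroppel, *The sl(n)-WZNW fusion ring: a combinatorial construction and a realisation as quotient of quantum cohomology*, arXiv:0909.2347.

[Li] W. B. R. Lickorish, *Skeins, SU(N) three-manifold invariants and TQFT*, Comment. Math. Helv. 75 (2000).

[Mü] M. Müger, *Galois theory for braided tensor categories and the modular closure*, Adv. Math. 150 (2000).

[OV] A. Okounkov, A. Vershik, *A new approach to representation theory of symmetric groups*, Selecta Math. 2 (1996).

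[Tu1] V. Turaev, *Operator invariants of tangles, and R-matrices*, Math. USSR-Izv. 35 (1990).

[Tu2] V. Turaev, *Quantum Invariants of Knots and 3-Manifolds*, de Gruyter, 1994.

[TW] V. Turaev, H. Wenzl, *Quantum invariants of 3-manifolds associated with classical simple Lie algebras*, Internat. J. Math. 4 (1993).

[We] H. Wenzl, *Hecke algebras of type $A_n$ and subfactors*, Invent. Math. 92 (1988).

[Yo] Y. Yokota, *Skeins and quantum SU(N) invariants of 3-manifolds*, Math. Ann. 307 (1997).
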